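\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Quasi-Einstein manifolds with harmonic Weyl curvature]
{A short proof of the classification of complete quasi-Einstein manifolds with harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao-Li-Siene \cite{CLS} classifying complete quasi-Einstein manifolds with harmonic Weyl curvature and $m>1$. The proof covers all dimensions $n\geq4$ and does not pass through a local classification. It rests on a symmetric matrix of sectional curvatures along one geodesic, which the second Bianchi identity forces to preserve a plane.
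\end{abstract}

\maketitle

\section{Introduction}

Following Case-Shu-Wei \cite{CSW}, a connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is called \emph{quasi-Einstein} if
\begin{equation}\label{qe}
Ric+\nabla^2f-\frac1m\,df\otimes df=\lambda g
\end{equation}
for constants $m\neq0$ and $\lambda$. It is \emph{non-trivial} if $f$ is not constant. In terms of the positive function $w=e^{-f/m}$, the equation reads
\begin{equation}\label{qew}
\nabla^2w=wB,\qquad B:=\frac1m(Ric-\lambda g).
\end{equation}
For integers $m>1$ its solutions are the bases of Einstein warped products with $m$-dimensional fibers \cite{Besse,KK}, and the formal limit $m=\infty$ gives gradient Ricci solitons.

Several classification results are known under conditions on the Weyl tensor $W$. Catino-Mantegazza-Mazzieri-Rimoldi \cite{CMMR} treated the case $W=0$. Catino \cite{Ca} and He-Petersen-Wylie \cite{HPW} obtained warped product structures when $W$ is harmonic, i.e., $\delta W=0$, and its radial part vanishes. Under $\delta W=0$ alone, Shin \cite{Shin} settled dimension four, building on Kim's work \cite{Kim} on solitons. For solitons in higher dimensions, see Li \cite{Li}, Kim \cite{Kim2} and Borges-Hor\'acio-dos Santos \cite{BHS}. Recently, Cao-Li-Siene \cite[Theorem 1.1]{CLS} obtained the following classification for $n\geq5$. The purpose of this paper is to give a simpler proof of it.

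\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\geq4$, be a complete non-trivial quasi-Einstein manifold with harmonic Weyl curvature and $1<m<\infty$. Then, up to adding a constant to $f$, its universal cover is one of the following.
\begin{enumerate}
\item[{\rm(1)}] A warped product $ds^2+h(s)^2\bar g$ with Einstein fiber $(N^{n-1},\bar g)$ and $f=f(s)$. Either the base is $\R$ and $h>0$, or the base is a closed half-line or a compact interval and $N$ is a round sphere which collapses at each endpoint.

\smallskip
\item[{\rm(2)}] A Riemannian product $M_1^k\times M_2^{n-k}$, where
\[
(M_1,g_1)=\big(\R\times F^{k-1},\ ds^2+e^{2\sqrt{-\Lambda}\,s}g_F\big),\qquad f=-m\sqrt{-\Lambda}\,s,
\]
and $(F,g_F)$ is Ricci-flat.

\smallskip
\item[{\rm(3)}] A Riemannian product $M_1^k\times M_2^{n-k}$, where $M_1=\mathbb H^k$ has constant curvature $\Lambda$,
\[
g_1=ds^2+\frac{\sinh^2(\sqrt{-\Lambda}\,s)}{-\Lambda}\,g_{\mathbb S^{k-1}},\qquad f=-m\log\cosh(\sqrt{-\Lambda}\,s).
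\]
\end{enumerate}
In {\rm(2)} and {\rm(3)}, we have $\lambda<0$, $2\leq k\leq n-2$ and $\Lambda=\frac{\lambda}{m+k-1}$. The factor $M_2$ is Einstein with constant $\lambda$, while $(M_1,g_1,f)$ satisfies \eqref{qe} and is Einstein with constant $\rho=\frac{k-1}{m+k-1}\lambda$.
\end{theorem}

\begin{remark}
In \cite{CLS}, type (1) is written as a quotient of $\R\times_hN$. There $h$ must be allowed to vanish, as the isolated critical point of $w=\cosh s$ on $\mathbb H^n$ shows. In all cases of type (1), our proof gives a surjection $\R\times N\to M$ which pulls $g$ back to $ds^2+h^2\bar g$. The factor $M_1$ in (2) and (3) is also $D$-flat, as stated in \cite{CLS}, because the $D$-tensor of \cite{CC12} is linear in the trace-free Ricci tensor.
\end{remark}

The proof in \cite{CLS} first writes $g$ locally as a multiply warped product. It then bounds the number of fibers, solves the two-fiber equations by a long elimination, and discards the incomplete solutions using a theorem of Case \cite{Case}. The first step is itself delicate: in the soliton case, the revised version of \cite{BHS} derives the product structure from a decomposability hypothesis, which it removes by appealing to Kim's eigenvalue bound \cite{Kim2}.

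We need no multiply warped structure, eigenvalue bound or explicit local solutions. Along a gradient line of $w$, we arrange the sectional curvatures of the planes spanned by the principal directions of the level sets, suitably shifted, into a symmetric matrix $Z$. Let $\one=(1,\dots,1)$, and let $\xi$ and $\xi^2$ be the vectors of principal curvatures and of their squares. The Bianchi identity shows that $Z$ maps all three vectors into the plane spanned by $\one$ and $\xi$. By symmetry, $Z$ must annihilate the component of $\xi^2$ normal to this plane. This observation replaces the elimination, and together with completeness it shows that the scalar curvature is constant unless the level sets are umbilical. Apart from textbook Riemannian geometry, the only result we quote is the real analyticity of $g$ and $w$.

\begin{remark}
The level set identities of Section 2 are known; they go back to \cite{CC12,Kim,Shin}, and a parallel eigenframe along gradient lines is used in \cite{Kim2}. When there are exactly two principal curvatures, \eqref{quad} and \eqref{lin} below recover Lemmas 4.1 and 4.2 of \cite{CLS} in part. The shift in $Z$ was suggested by the conformal metric $w^{-2}g$, which is again quasi-Einstein (see \cite{Case2}). Conformal changes are also used in \cite{Ca} and, together with a symmetric array of mixed curvatures of a multiply warped product, by Hor\'acio \cite{Ho}. To our knowledge, the invariant plane argument is new. We do not treat the local classification of \cite{CLS} or its version for manifolds with boundary.
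\end{remark}

\noindent{\bf Organization of the Paper.}
Section 2 collects the equations satisfied by the level sets of $w$. Section 3 introduces $Z$ and proves that the Ricci tensor is parallel if some regular level set is not umbilical. Section 4 completes the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation and basic facts}

We write $Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $Rm(X,Y,U,T)=\langle Rm(X,Y)U,T\rangle$, and denote the scalar curvature by $R$. Symmetric 2-tensors are identified with endomorphisms. Such a tensor $T$ is \emph{Codazzi} if $\langle(\nabla_XT)Y,U\rangle$ is totally symmetric. For $n\geq4$, the condition $\delta W=0$ says that $Ric-\frac{R}{2(n-1)}g$ is Codazzi. The following fact is standard; cf.\ \cite[Chapter 16]{Besse}.

\begin{lemma}\label{codazzi}
A Codazzi tensor $T$ with $(T-t_1)(T-t_2)=0$ for constants $t_1\neq t_2$ is parallel.
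\end{lemma}

\begin{proof}
Differentiating the equation gives $\langle(\nabla_XT)Y,U\rangle=0$ whenever $Y$ and $U$ lie in the same eigenspace. Among any three eigenvectors, two lie in the same eigenspace. Hence $\nabla T=0$ by total symmetry.
\end{proof}

From now on, $(M^n,g,f)$ is as in Theorem \ref{main}, and
\[
\ell:=n-1,\qquad p:=m+\ell-1>0.
\]
By \cite[Proposition 2.4]{HPW}, the metric $g$ and the function $w>0$ in \eqref{qew} are real analytic in harmonic coordinates. Hence so are the geodesics of $M$, and the parallel and Jacobi fields along them.

\subsection{The level sets of the potential function}

Where $\nabla w\neq0$, let $\nu=\nabla w/|\nabla w|$. Let $S=\nabla\nu|_{\nu^\perp}$ be the shape operator of the level sets, with eigenvalues $\xi_1,\dots,\xi_\ell$ and trace $H$.

\begin{lemma}\label{level}
Near a regular point of $w$, we have $\nu=\nabla s$ for a function $s$ with values in an open interval $J$, and $w$, $R$ and the $\xi_i$ depend only on $s$. Set
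\[
u=\frac{w'}{w}>0,\qquad \beta=\frac{w''}{w}=u'+u^2,\qquad q=\frac{R'}{2m\ell u}.
\]
Each integral curve of $\nu$ is a geodesic, and carries a parallel orthonormal frame $e_1,\dots,e_\ell$ of $\nu^\perp$ with $Se_i=\xi_ie_i$. Moreover, for $X,Y\perp\nu$,
\begin{gather}
B\nu=\beta\nu,\qquad BX=uSX,\label{B}\\
Rm(X,Y)\nu=0,\qquad Rm(X,\nu)\nu=-(uS+q)X,\label{Rm}\\
\xi_i'=-\xi_i^2+u\xi_i+q,\label{ric}\\
\lambda+m\beta+uH+\ell q=0,\label{radial}\\
(\beta+uH)'=2\ell uq,\qquad (m-1)\beta'=-\ell(q'+2uq).\label{scalar}
\end{gather}
\end{lemma}

\begin{proof}
Put $\phi=R/(2m\ell)$ and $V=\nabla\log w$. Since $B-\phi g$ is Codazzi, differentiating \eqref{qew} gives, for all $X$ and $Y$,
\begin{equation}\label{RV}
Rm(X,Y)V=\langle V,X\rangle BY-\langle V,Y\rangle BX+d\phi(X)Y-d\phi(Y)X.
\end{equation}
Let $Y\perp V$. Taking $X=V$ and pairing with $V$ gives $\langle BV,Y\rangle=d\phi(Y)$. Tracing over $X$ instead gives $(m-1)\langle BV,Y\rangle=-\ell\,d\phi(Y)$. As $p\neq0$, it follows that $\langle BV,Y\rangle=d\phi(Y)=0$. Thus $R$ and, by \eqref{qew}, $|\nabla w|$ are locally functions of $w$. We may therefore define $s$ by $ds=dw/|\nabla w|$, and then $\nabla_\nu\nu=0$. Now \eqref{B} follows from \eqref{qew}, and \eqref{Rm} follows from \eqref{RV} since $\phi'=uq$.

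The trace of the second equation in \eqref{Rm} is \eqref{radial}. Since $R=n\lambda+m(\beta+uH)$, the definition of $q$ gives the first equation in \eqref{scalar}. Eliminating $uH$ by \eqref{radial} gives the second.

By \eqref{Rm}, the Riccati equation reads $\nabla_\nu S=-S^2+uS+q$. By uniqueness for ODEs, a parallel frame which diagonalizes $S$ at one point does so along the whole curve, and \eqref{ric} holds. Finally, $H$ depends only on $s$ by \eqref{radial}, and
\[
\tr S^{j+1}=u\tr S^j+q\tr S^{j-1}-\tfrac1j\,\nu(\tr S^j),\qquad j\geq1.
\]
By induction all the $\tr S^j$, and hence the $\xi_i$, depend only on $s$.
\end{proof}

By \eqref{ric}, two principal curvatures are either equal throughout $J$ or nowhere equal.

\section{The case of non-umbilical level sets}

In this section we fix a regular point of $w$ at which the $\xi_i$ are not all equal, and work along the integral curve of $\nu$ through it.

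\subsection{The curvature matrix}

Let $K_{ij}=Rm(e_i,e_j,e_j,e_i)$. Define a symmetric $\ell\times\ell$ matrix $Z=Z(s)$ by
\[
Z_{ii}=0,\qquad Z_{ij}=K_{ij}+u(\xi_i+\xi_j)+q-\beta\quad(i\neq j).
\]
We regard $S$ as the matrix $\operatorname{diag}(\xi_i)$, and use the column vectors $\one=(1,\dots,1)$, $\xi=(\xi_i)$ and $\xi^2=(\xi_i^2)$ in Euclidean $\R^\ell$. We also set
\[
\chi=q'+2uq-\beta',\qquad \theta=-\chi-puq.
\]
By \eqref{scalar},
\begin{equation}\label{chi}
\ell\chi=-p\beta',\qquad (m-1)\chi=p(q'+2uq).
\end{equation}

\begin{lemma}\label{matrix}
The matrix $Z$ satisfies
\begin{gather}
Z'+SZ+ZS=\chi(\one\one^T-I),\label{dZ}\\
Z\one=p(u\xi-\beta\one),\qquad Z\xi=\theta\one,\label{Z01}\\
Z\xi^2=puq\,\xi+\tfrac12(u\theta-\theta'-pq\beta+\chi H)\one.\label{Z2}
\end{gather}
\end{lemma}

\begin{proof}
Let $i\neq j$. By \eqref{Rm}, the plane spanned by $\nu$ and $e_i$ has curvature $K_{0i}=-u\xi_i-q$, and $Rm$ vanishes whenever one argument is $\nu$ and the other three are orthogonal to $\nu$. Extend $e_i,e_j$ to fields tangent to the level sets. Along the curve we have $\nabla_{e_i}\nu=\xi_ie_i$, $\langle\nabla_{e_i}e_i,\nu\rangle=-\xi_i$ and $\langle\nabla_{e_i}e_j,\nu\rangle=0$, so
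\[
(\nabla_{e_i}Rm)(e_j,\nu,e_j,e_i)=\xi_i(K_{ij}-K_{0j}).
\]
By the second Bianchi identity, this term, the same term with $i$ and $j$ exchanged, and $(\nabla_\nu Rm)(e_i,e_j,e_j,e_i)=K_{ij}'$ add up to zero. With $\sigma=\xi_i+\xi_j$, this says
\[
K_{ij}'+\sigma K_{ij}=-2u\xi_i\xi_j-q\sigma.
\]
On the other hand, \eqref{ric} gives
\[
(u\sigma)'+\sigma(u\sigma)=2u\xi_i\xi_j+\beta\sigma+2uq.
\]
Adding these equations and the corresponding expression for $q-\beta$, we get $Z_{ij}'+\sigma Z_{ij}=\chi$. This is \eqref{dZ}.

Next, $\sum_{j\neq i}K_{ij}=Ric(e_i,e_i)-K_{0i}=\lambda+(m+1)u\xi_i+q$. By \eqref{radial},
\[
(Z\one)_i=pu\xi_i+\lambda+uH+\ell q-(\ell-1)\beta=p(u\xi_i-\beta).
\]

For any vector function $y(s)$, equation \eqref{dZ} gives
\begin{equation}\label{step}
(Zy)'+SZy=Z(y'-Sy)+\chi\big(\langle y,\one\rangle\one-y\big).
\end{equation}
Take $y=\one$. By \eqref{ric} and \eqref{chi}, the left side is $p(uq-\beta')\one=(puq+\ell\chi)\one$. The right side is $-Z\xi+(\ell-1)\chi\one$. Hence $Z\xi=\theta\one$.

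Now take $y=\xi$. Since $\xi'-S\xi=-2\xi^2+u\xi+q\one$, we obtain
\[
\theta'\one+\theta\xi=-2Z\xi^2+u\theta\one+pq(u\xi-\beta\one)+\chi(H\one-\xi),
\]
which is \eqref{Z2}.
\end{proof}

The next lemma is the key step of the proof.

\begin{lemma}\label{plane}
There are a function $a(s)$ and a vector function $\eta(s)$, orthogonal to $\one$ and $\xi$, such that
\begin{gather}
\xi^2=a\xi+q\one+\eta,\qquad\text{that is,}\qquad \xi'=(u-a)\xi-\eta,\label{quad}\\
\theta'=(u-2a)\theta+pq\beta+\chi H,\label{theta}\\
\chi\,|\eta|^2=0.\label{dich}
\end{gather}
\end{lemma}

\begin{proof}
The vectors $\one$ and $\xi$ span a plane $\Pi$. Write $\xi^2=a\xi+b\one+\eta$ with $\eta\perp\Pi$. By Lemma \ref{matrix}, $Z$ preserves $\Pi$ and $Z\eta\in\Pi$. Being symmetric, $Z$ also preserves $\Pi^\perp$. Therefore
\[
Z\eta=0.
\]
It follows from \eqref{Z01} that $Z\xi^2=pub\,\xi+(a\theta-pb\beta)\one$. Compare this with \eqref{Z2}. The coefficients of $\xi$ give $b=q$, and those of $\one$ then give \eqref{theta}. Finally, take $y=\eta$ in \eqref{step} to get $\chi\eta=Z(\eta'-S\eta)$. Pairing with $\eta$ gives \eqref{dich}.
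\end{proof}

\subsection{Constancy of the scalar curvature}

\begin{lemma}\label{ulemma}
If $q\not\equiv0$, then $u'=(u-a)u$ on some open subinterval of $J$.
\end{lemma}

\begin{proof}
By \eqref{dich}, we can shrink $J$ so that $q$ has no zero, and either $\chi\equiv0$ or $\eta\equiv0$.

\smallskip
\noindent{\bf Case I:} $\chi\equiv0$. Then $\theta=-puq$, and $q'=-2uq$ by \eqref{chi}. So \eqref{theta} becomes $pq(2u^2-u')=pq(2au+u')$, which is the assertion.

\smallskip
\noindent{\bf Case II:} $\eta\equiv0$. By \eqref{quad}, the $\xi_i$ take exactly two values, say $\xi_1\neq\xi_2$, with
\[
a=\xi_1+\xi_2,\qquad q=-\xi_1\xi_2,\qquad \xi_i'=(u-a)\xi_i.
\]
On each level set, $S$ has constant eigenvalues and is Codazzi, because $Rm(X,Y)\nu=0$. By Lemma \ref{codazzi} it is parallel there, so the mixed sectional curvatures of the level set vanish. The Gauss equation gives $K_{ij}=-\xi_1\xi_2=q$ whenever $\xi_i\neq\xi_j$. For such $i,j$, the entry $Z_{ij}$ therefore equals $z:=2q+ua-\beta$. Computing $\sum_jZ_{ij}(\xi_j-\xi_i)$ directly and by \eqref{Z01}, we find
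\[
z(H-\ell\xi_i)=\theta-p\xi_i(u\xi_i-\beta)=\theta-puq-p(z-2q)\xi_i.
\]
This holds for two different values of $\xi_i$. Hence
\[
(m-1)z=2pq,\qquad Hz=\theta-puq=-\chi-2puq.
\]
Also $q'=2(u-a)q$, so $(m-1)\chi=2pq(2u-a)$ by \eqref{chi}. Multiplying the equation for $Hz$ by $(m-1)/(2pq)$ gives
\begin{equation}\label{lin}
(m+1)u=a-H.
\end{equation}
Thus $u$ is a linear combination of $\xi_1$ and $\xi_2$ with constant coefficients, and it satisfies the same linear equation as they do.
\end{proof}

We now use completeness. Extend the integral curve to a geodesic $\gamma:\R\to M$, parametrized by $s$. The functions $w(s)=w(\gamma(s))>0$ and $u=w'/w$ are analytic on $\R$, and by analyticity $\nabla w=w'\gamma'$ along all of $\gamma$.

\begin{proposition}\label{qzero}
We have $q\equiv0$ on $J$.
\end{proposition}

\begin{proof}
Suppose not, and shrink $J$ as in Lemma \ref{ulemma}. Pairing \eqref{quad} with $\one$ and with $\xi$ gives $H'=(u-a)H$ and $|\xi|'=(u-a)|\xi|$. Hence
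\[
H=c_1u,\qquad |\xi|^2=c_2u^2
\]
for constants $c_1$ and $c_2>0$. By \eqref{ric} and \eqref{radial}, $H'+|\xi|^2=-\lambda-m\beta$. That is,
\begin{equation}\label{ode}
(m+c_1)u'+(m+c_2)u^2+\lambda=0.
\end{equation}
By analyticity, \eqref{ode} holds on $\R$.

We claim that $u>0$ on $\R$. Let $\hat J\supset J$ be the maximal open interval on which $u>0$. There $\gamma$ is an integral curve of $\nu$, so \eqref{ric} holds on $\hat J$, and so does $|\xi|^2=c_2u^2$ by analyticity. At a finite endpoint of $\hat J$ we would have $u\to0$, and hence $\xi\to0$. But a non-zero difference $\xi_i-\xi_j$ solves the linear equation
\[
(\xi_i-\xi_j)'=(u-\xi_i-\xi_j)(\xi_i-\xi_j),
\]
whose coefficient would be bounded near that endpoint, so it cannot tend to zero. This proves the claim.

It follows that $u$ is constant. This is clear from \eqref{ode} if $m+c_1=0$. Otherwise, a non-constant solution of \eqref{ode} on $\R$ is strictly monotone, and it is bounded because it does not blow up in finite time. Its limits at $\pm\infty$ would be two distinct non-negative roots of $(m+c_2)t^2+\lambda$, which is impossible.

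So $\beta+uH=(1+c_1)u^2$ is constant, and \eqref{scalar} gives $q=0$, a contradiction.
\end{proof}

\begin{proposition}\label{parallel}
The tensor $B$ is parallel on $M$. Its eigenvalues are $0$ and a constant $\beta>0$. The latter has multiplicity $k\geq2$, and
\[
B\nabla w=\beta\nabla w,\qquad \lambda=-(m+k-1)\beta.
\]
\end{proposition}

\begin{proof}
Since $q=0$ and $m\neq1$, the functions $R$, $\beta$ and $uH$ are constant on $J$ by \eqref{scalar}. By \eqref{ric}, the eigenvalues $b_i=u\xi_i$ of $B$ on $\nu^\perp$ satisfy $ub_i'=b_i(\beta-b_i)$. Hence
\[
\sum_ib_i^{j+1}=\beta\sum_ib_i^j-\frac uj\Big(\sum_ib_i^j\Big)',\qquad j\geq1.
\]
Starting from $\sum_ib_i=uH$, we see by induction that all power sums are constant. So each $b_i$ is constant, and $b_i\in\{0,\beta\}$. The $b_i$ are not all equal, so $\beta\neq0$ and both values occur.

Thus $dR=0$, $B(B-\beta)=0$ and $B\nabla w=\beta\nabla w$ hold on an open set, and therefore on $M$. As $R$ is constant, $B$ is Codazzi, and it is parallel by Lemma \ref{codazzi}. The positive function $w(s)$ solves $w''=\beta w$ on $\R$, which forces $\beta>0$. Finally, $uH=(k-1)\beta$, so \eqref{radial} gives the formula for $\lambda$.
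\end{proof}

\section{The global classification}

\subsection{Umbilical level sets}

The following is a classical argument; cf.\ Tashiro \cite{Ta} and \cite[Theorem 1.2]{HPW}. We include it because it finishes all three cases at once.

\begin{lemma}\label{warp}
Let $(P^k,g)$, $k\geq2$, be complete, simply connected and real analytic, and let $w$ be a non-constant analytic function on $P$. Suppose that, near each regular point of $w$, we have $\nu=\nabla s$ and $S=\zeta(s)I$ for some functions $s$ and $\zeta$. Let $(N,\bar g)$ be a component of the regular part of a level set, and normalize $s=0$ on $N$.

Then $w(s)$ and $h(s)=\exp\int_0^s\zeta$ extend analytically to $\R$. Let $L$ be the maximal open interval about $0$ on which $h>0$. Then $P$ is isometric to $(L\times N,\,ds^2+h^2\bar g)$ with one point added at each finite endpoint of $L$, and $w=w(s)$. If $s_0$ is such an endpoint, then $(N,h'(s_0)^2\bar g)$ is the unit sphere.
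\end{lemma}

\begin{proof}
The function $|\nabla w|=w'(0)$ is a positive constant on $N$. So $N$ is closed in $P$, and hence complete. Define
\[
\Phi:\R\times N\to P,\qquad \Phi(s,x)=\exp_x(s\nu).
\]
For $v\in T_xN$, let $v(s)$ be its parallel translate along $\Phi(\cdot,x)$. For small $s$, the Jacobi field $d\Phi_{(s,x)}v$ equals $h(s)v(s)$, and $w(\Phi(s,x))=w(s)$. The germs of $h$ and $w$ at $0$ do not depend on $x$, since $N$ is connected. By analyticity, both functions extend to $\R$ and both identities persist. Thus $\Phi^*g=ds^2+h^2\bar g$ on $\R\times N$.

Suppose $h(s_0)=0$. Then $\Phi(s_0,\cdot)$ is a constant point $o$, and $h'(s_0)\neq0$ because the Jacobi fields are non-trivial. The map $\Psi(x)=\partial_s\Phi(s_0,x)$ from $N$ to the unit sphere of $T_oP$ satisfies
\[
d\Psi(v)=h'(s_0)v(s_0),\qquad \Phi(s,x)=\exp_o\big((s-s_0)\Psi(x)\big).
\]
By the first equation, $\Psi$ is a local isometry on the complete manifold $(N,h'(s_0)^2\bar g)$, so it is onto. By the second equation at $s=0$, it is injective. Hence $\Psi$ is an isometry, and near $s_0$ the map $\Phi$ gives geodesic polar coordinates about $o$.

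Adding a point at each finite end of $L\times N$ therefore produces a complete smooth manifold, on which $\Phi$ is a local isometry. It is then a covering of $P$, and hence an isometry.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Passing to the universal cover, we assume that $M$ is simply connected.

\smallskip
\noindent{\bf Step 1.} Suppose that the level sets of $w$ are umbilical at every regular point. By Lemma \ref{level}, $S=\zeta(s)I$, so Lemma \ref{warp} applies to $M$. By the Gauss equation, \eqref{B} and \eqref{Rm},
\[
Ric_{\bar g}=\big(\lambda+(m+1)u\zeta+q+(n-2)\zeta^2\big)\big|_{s=0}\;\bar g.
\]
So $N$ is Einstein, and $M$ is of type (1).

\smallskip
\noindent{\bf Step 2.} Otherwise, Proposition \ref{parallel} applies. By the de Rham theorem, $M=M_1^k\times M_2^{n-k}$, where $B=\beta$ on $TM_1$ and $B=0$ on $TM_2$. Since $B\nabla w=\beta\nabla w$, the function $w$ depends only on $M_1$. Moreover,
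\[
\nabla^2w=\beta wg_1,\qquad Ric_{g_1}=(\lambda+m\beta)g_1=-(k-1)\beta g_1,\qquad Ric_{g_2}=\lambda g_2.
\]
Thus $\lambda<0$, $\Lambda=-\beta$, and $M_1$ satisfies \eqref{qe} and has Einstein constant $\rho$. As $M_2$ has non-zero Ricci curvature, $n-k\geq2$.

\smallskip
\noindent{\bf Step 3.} On $M_1$, the function $|\nabla w|^2-\beta w^2$ is constant, so Lemma \ref{warp} applies with $w''=\beta w$ and $\zeta=w''/w'$. Hence $h$ is a constant multiple of $w'$. The function $w(s)$ is positive on $\R$ and $w'(0)>0$. After translating $s$ and adding a constant to $f$, we therefore have
\[
w=e^{\sqrt\beta\,s}\qquad\text{or}\qquad w=\cosh(\sqrt\beta\,s).
\]
In the first case, $M_1=(\R\times F,\,ds^2+e^{2\sqrt\beta s}g_F)$. The Gauss equation at $s=0$ gives $Ric_{g_F}=\big(-(k-1)\beta+\beta+(k-2)\beta\big)g_F=0$, so $M$ is of type (2). In the second case, $h$ is a multiple of $\sinh(\sqrt\beta\,s)$ and vanishes only at $s=0$. Lemma \ref{warp} gives $g_1=ds^2+\beta^{-1}\sinh^2(\sqrt\beta\,s)g_{\mathbb S^{k-1}}$, so $M$ is of type (3). \qed

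\end{document}
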